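# Generic regularity for strictly minimizing hypersurfaces in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every dimension, that a generic metric admits no singular minimal hypersurface that is locally strictly minimizing and has unique tangent cones. Nothing is assumed about the size of the singular set or the shape of the cones.

## 1. Introduction

Let $N$ be a closed connected manifold of dimension $n+1$. Can the singularities of an area-minimizing hypersurface in $N$ survive every small change of the metric?

There are no singularities when $n+1\le 7$, and in general the singular set has dimension at most $n-7$ (see [Si83, Ma]). The answer is expected to be no in every dimension (cf. [Y, Problem 108]). This was proved for $n+1=8$ by Hardt–Simon [HS] and Smale [Sm], for $n+1=9,10$ by Chodosh–Mantoulidis–Schulze [CMS1], and for $n+1=11$ by Chodosh–Mantoulidis–Schulze–Wang [CMSW]. The last paper also lowers the dimension of the singular set to $n-10-\epsilon_n$ after a perturbation, improving on [CMS2].

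These proofs move the minimizer through an ordered one-parameter family. They then weigh the rate at which the leaves separate against the dimension of the spine of a tangent cone. For the cylinder over a fixed cone the rate stays the same while the spine grows with $n$, and this restricts the dimension. We replace the ordered family by a transversality argument in which the spine plays no role. The price is two local hypotheses.

A nonempty closed set $\Sigma\subset(N,g)$ is a *locally minimizing hypersurface* if each of its points lies in a ball where $\Sigma=\partial E$ for a perimeter-minimizing set $E$. Supports of minimizers in $\mathbb Z$- or $\mathbb Z_2$-homology classes are examples (over $\mathbb Z$, use [Si83, Theorem 27.6] and [Si87]). The definition also allows $\Sigma$ to be unstable or one-sided. Let $d$ be the distance to $\Sigma$, and let

$$\rho(y)=\sup\{r>0:\ \Sigma\cap B_r(y)\text{ is smooth or empty, with }|A|\le 1/r\}$$

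be the regularity scale, with $\rho=0$ on $\operatorname{sing}\Sigma$.

**Definition 1.1.** The set $E$ is *$c$-strict* in an open set $U$ if

$$P(F;U)-P(E;U)\ \ge\ c\int_{E\triangle F}\frac{d}{\rho^2}\qquad\text{whenever }E\triangle F\Subset U. \tag{1.1}$$

We say $\Sigma$ is *strictly minimizing at $x$* if $\Sigma=\partial E$ in a ball around $x$ in which $E$ is $c$-strict for some $c>0$. It is *locally strictly minimizing* if this holds at every $x\in\Sigma$.

Inequality (1.1) is scale invariant, and it holds near every regular point (Appendix A). For cones with an isolated singularity, inequalities of this type are studied in [DM, N]. They are a quantitative form of the strict stability and strict minimality of [HS].

Our main result is the following.

**Theorem 1.2 (Generic regularity).** *Let $n+1\ge8$ be arbitrary. There is a comeager set of smooth metrics $g$ on $N$ with the following property. If $\Sigma\subset(N,g)$ is locally strictly minimizing, then at every singular point $\Sigma$ has two non-congruent tangent cones. In particular, if its tangent cones are unique, then $\Sigma$ is smooth.*

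*This set of metrics is also comeager in each conformal class.*

**Corollary 1.3 (Homology minimizers).** *For such $g$, let $\Sigma$ be the support of a minimizer in a nonzero class of $H_n(N;\mathbb Z)$ or $H_n(N;\mathbb Z_2)$. Then one of the following holds:*

1. *$\Sigma$ is smooth;*
2. *$\Sigma$ fails to be strictly minimizing at some singular point;*
3. *$\Sigma$ has non-congruent tangent cones at every singular point.*

In Appendix A we verify both hypotheses along *Simons edges*, where $\Sigma$ is asymptotic to the product of the Simons cone with $\mathbb R^{n-7}$.

**Corollary 1.4.** *For such $g$, no closed minimal hypersurface, of any index, has a nonempty singular set consisting of Simons edge points.*

**Remark 1.5 (Scope).** We do not prove the generic regularity conjecture for $n+1\ge12$. Corollary 1.3 shows that a counterexample must violate strict minimality or uniqueness of tangent cones, and we rule out neither possibility. Condition (1.1) is stronger than strict minimality of the tangent cones, because it also constrains blow-ups about moving points. It may fail for some minimizers. We perturb only the metric and do not treat perturbations of a Plateau boundary.

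**Remark 1.6 (Closest earlier work).** Li–Wang [LW] proved generic regularity of locally stable hypersurfaces in dimension $8$. Carlotto–Li–Wang [CLW] treated isolated singularities with regular tangent cones in all dimensions. The idea of comparing the index of the link with the number of translations comes from these papers, and the framework goes back to White [W]. They need no hypothesis like (1.1), but they rely on the singularities being isolated. Here the singular set is arbitrary, and the links may themselves be singular.

The proof has four steps.

**(i) Non-concentration.** We compare two nearby singular hypersurfaces that need not be ordered. Proposition 3.2 shows that their difference cannot concentrate near the singular set. Estimates of this kind were introduced by Simon [Si93] for a surface near a cylindrical cone; see also [ES, CMSW]. In ours, neither surface need be a cone, and the singular set may have any structure.

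**(ii) Growing modes.** Each tangent cone carries at least $n+2$ independent homogeneous Jacobi fields of degree less than $1$ (Lemma 2.2).

**(iii) Persistence of growth.** If the difference is dominated by these modes at one scale, its relative size grows at all smaller scales (Lemma 3.4). The two hypersurfaces then cannot both stay nearly conical about the same point.

**(iv) Counting.** A singular point therefore imposes $n+2$ conditions on the metric, while its position supplies only $n+1$ parameters (Proposition 4.1).

### 1.1. Organization

Section 2 collects notation and the linear theory. Section 3 studies differences of minimizers. Theorem 1.2 is proved in Section 4. Appendix A verifies (1.1) at regular points and along Simons edges.

## 2. Preliminaries and notation

### 2.1. Minimizing boundaries

We write $\mu_g(E)$ for the perimeter measure of $E$ and normalize $E$ so that $\partial E=\operatorname{spt}\mu_g(E)$. The following facts are standard [Si83, Ma]. They hold uniformly for metrics in a $C^4$-bounded, uniformly positive family.

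**(M1)** At $y\in\partial E$, both $E$ and its complement fill a definite fraction of $B_r(y)$, and $\mu_g(E)(B_r(y))$ is comparable to $r^n$. Hence $\{d<s\}$ locally has volume at most $Cs$.

**(M2)** A sequence of minimizers subconverges in $L^1_{\rm loc}$ to a minimizer. The boundaries converge locally in the Hausdorff sense. Near regular points of the limit they converge in $C^{2,\alpha}$ with multiplicity one.

**(M3)** The singular set has dimension at most $n-7$. Tangent cones at singular points are nonflat, and their regular parts are connected [BG].

### 2.2. The regularity scale

We use three properties of $\rho$.

**(R1)** It is $1$-Lipschitz unless it is identically infinite, and $|A|\le1/\rho$ on $\operatorname{reg}\Sigma$.

**(R2)** If $E_j\to E$ as in (M2) and $y_j\to y$, then $\limsup\rho_j(y_j)\le\rho(y)$. Indeed, curvature bounds pass to the limit.

**(R3)** For metrics close to the Euclidean one there is $\epsilon_0(n)\in(0,10^{-3})$ with the following property. If $r\le\epsilon_0\min\{\rho(y),1\}$, then $\Sigma\cap B_{100r}(y)$ lies in a single nearly flat disc. This follows from (M2), since an entire totally geodesic minimizing boundary is a hyperplane.

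Restricting to a subdomain can only increase $\rho$, and it does not change $\min\{\rho,s\}$ at distance greater than $s$ from the boundary.

### 2.3. The Jacobi operator

Let $L=\Delta+|A|^2+\operatorname{Ric}(\nu,\nu)$ act on normal sections over $\operatorname{reg}\Sigma$. Let $Q$ be the quadratic form of $-L$. Suppose $E$ is $c$-strict in $U$. Taking $F$ in (1.1) to be bounded by the graph of $t\varphi$ and letting $t\to0$ gives

$$Q(\varphi)\ge c\int_\Sigma\frac{\varphi^2}{\rho^2}\qquad\text{for }\varphi\in C_c^\infty(U\cap\operatorname{reg}\Sigma). \tag{2.1}$$

If $\Sigma$ is closed and singular, or is a nonflat cone, let $\mathcal H(\Sigma)$ be the space of sections with

$$\|u\|_{\mathcal H}^2=\int_\Sigma|\nabla u|^2+\frac{u^2}{\rho^2}<\infty .$$

The space $C^\infty_c(\operatorname{reg}\Sigma)$ is dense in $\mathcal H$. To see this, multiply by cutoff functions of $\rho/\epsilon$. On a cone, also cut off at infinity, using $\rho\le|y|$.

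If $Lu$ is smooth with compact support in $\operatorname{reg}\Sigma$ and $u/\rho\in L^2$, then $u\in\mathcal H$. This follows by summing interior estimates over balls of radius comparable to $\rho$. The same statement holds locally.

**Lemma 2.1.** *Let $\Sigma\subset N$ be locally strictly minimizing and singular. There are $\phi_1,\dots,\phi_m\in C_c^\infty(\operatorname{reg}\Sigma)$, $m\ge0$, with the following property. For each $h$ with $\rho h\in L^2$ there is a unique $(u,b)\in\mathcal H\times\mathbb R^m$ such that*

$$-Lu=h+\sum_i b_i\phi_i,\qquad \int_\Sigma\langle u,\phi_i\rangle=0\quad(1\le i\le m).$$

*Moreover $\|u\|_{\mathcal H}\le C\|\rho h\|_{L^2}$.*

*Proof.* Apply (2.1) to $\zeta_iu$, where $\sum\zeta_i^2=1$ is a finite partition of unity. Since $|A|\le 1/\rho$, this gives $Q(u)\ge c'\|u\|_{\mathcal H}^2-C\|u\|_{L^2}^2$.

The inclusion $\mathcal H\subset L^2$ is compact, by Rellich's theorem and the bound $\int_{\{\rho<\epsilon\}}u^2\le\epsilon^2\|u\|^2_{\mathcal H}$. Thus $-L:\mathcal H\to\mathcal H^*$ is symmetric and Fredholm. Let $m$ be the dimension of its kernel, and choose the $\phi_i$ to pair nondegenerately with the kernel. Solvability then determines $b$, and the constraints determine the kernel component of $u$. ∎

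### 2.4. Cones

Call a nonflat minimizing cone $\mathcal C\subset\mathbb R^{n+1}$ *uniformly stable* if it satisfies (2.1) in $\mathbb R^{n+1}$ for some $c>0$. In that case $Q$ is coercive on $\mathcal H(\mathcal C)$. By (M2) and (R2), every tangent cone at a singular point of a locally strictly minimizing hypersurface is uniformly stable.

Let $S$ be the regular part of the link. Test (2.1) with products $\zeta(|y|)\psi(y/|y|)$ and use the sharpness of the one-dimensional Hardy inequality. This gives

$$\int_S|\nabla\psi|^2-|A|^2\psi^2+\frac{(n-2)^2}{4}\psi^2\ \ge\ c\int_S\frac{\psi^2}{\rho^2}. \tag{2.2}$$

As in Lemma 2.1, the operator $-\Delta_S-|A|^2$ has discrete spectrum on the corresponding space $\mathcal H(S)$. Denote its eigenvalues by $\lambda_1\le\lambda_2\le\cdots$ and its orthonormal eigenfunctions by $\psi_j$. By (2.2), $\lambda_1>-(n-2)^2/4$. Define the *degrees* $\gamma_j=\gamma_j(\mathcal C)>-\frac{n-2}2$ by

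$$\gamma_j(\gamma_j+n-2)=\lambda_j,$$

and put $v_j=|y|^{\gamma_j}\psi_j$.

**Lemma 2.2.** *Let $\mathcal C$ be uniformly stable.*

(a) *If $Lu=0$ on $B_1\cap\operatorname{reg}\mathcal C$ and $u/\rho\in L^2(B_s)$ for all $s<1$, then $u=\sum c_jv_j$. Consequently,*

$$a_u(s)^2:=\frac1{2s^{n+2}}\int_{\mathcal C\cap B_s}u^2=\sum_j\frac{c_j^2\,s^{2(\gamma_j-1)}}{2(n+2\gamma_j)}. \tag{2.3}$$

(b) $\gamma_{n+2}<1$.

*Proof.* (a) By density we may test the equation with $\zeta(|y|)\psi_j$. So $\langle u(r\,\cdot),\psi_j\rangle_{L^2(S)}$ is a combination of $r^{\gamma_j}$ and $r^{2-n-\gamma_j}$. The second term is excluded because $u/|y|$ is square integrable near the origin.

(b) This is the classical lower bound for the index of a minimal hypersurface in a sphere (cf. [P]). We check it for singular links.

By (M3) the singular set has zero capacity. So (2.2) and Fatou's lemma give $\rho^{-1}\in L^2(S)$. Thus the affine functions $\varphi=a+e\cdot y$ belong to $\mathcal H(S)$. Since $\Delta_S(e\cdot y)=-(n-1)\,e\cdot y$, we have

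$$\int_Se\cdot y=0,\qquad \int_S|\nabla\varphi|^2=(n-1)\int_S(e\cdot y)^2\le(n-1)\int_S\varphi^2 .$$

These functions form a space of dimension $n+2$, because $\mathcal C$ is nonflat. Also $|A|>0$ almost everywhere, by analyticity and (M3). Hence $\int|\nabla\varphi|^2-|A|^2\varphi^2<(n-1)\int\varphi^2$ for every nonzero affine $\varphi$. By min-max, $\lambda_{n+2}<n-1$, which means $\gamma_{n+2}<1$. ∎

## 3. Differences of minimizers

In this section balls are Euclidean, and they are centered at the origin unless indicated.

**Definition 3.1.** A *$c$-pair* consists of:

- metrics $g,g'$ on $B_4$, each within $1/100$ of the Euclidean metric in $C^4$;
- sets $E,E'$ that minimize $P_g$ and $P_{g'}$, respectively, in $B_4$.

We require that $\partial E$ meets $B_1$ and that $E$ is $c$-strict in $B_1$.

We write $\Sigma=\partial E$, $\Sigma'=\partial E'$, $W=E\triangle E'$ and $\tau=\|g'-g\|_{C^2(B_4)}$. The functions $d,\rho$ and all volume integrals refer to $(\Sigma,g)$.

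### 3.1. Non-concentration

**Proposition 3.2.** *For every $c$-pair and every $s\in[\frac12,1)$,*

$$\int_{W\cap B_s}\frac d{\rho^2}\ \le\ C(n,c,s)\left(\int_{W\cap B_1}d+\tau^2\right).$$

*Proof.* Put

$$\mathcal E(r)=\int_{W\cap B_r}\frac d{\rho^2},\qquad D=\int_{W\cap B_1}d,\qquad s'=\frac{1+s}2 .$$

Compare $E$ with the set that equals $E'$ in a ball slightly larger than $B_{s'}$ and equals $E$ outside it. By (1.1) and (M1), $\mathcal E(s')\le C$. We may therefore assume $\tau\le\tau_0$, with $\tau_0(n,c)$ small. Fix $s\le r<R\le s'$ and let $\ell=(R-r)/10$.

*Step 1: A Whitney cover.* By (R1) and Vitali's lemma, we can cover $\bar B_{r+9\ell}\setminus\operatorname{sing}\Sigma$ by balls $B^i=B_{r_i}(y_i)$ centered in this set, with

$$r_i=\epsilon_0\min\{\rho(y_i),\ell\},$$

so that the balls $10B^i$ have bounded overlap. Let $\varphi_i$ be a partition of unity on the same set, with $\operatorname{spt}\varphi_i\subset2B^i$ and $|\nabla\varphi_i|\le C/r_i$. Put

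$$m_i=r_i^{-2}\int_{W\cap10B^i}d,\qquad \mathcal A=\{i:\ r+2\ell\le|y_i|\le r+8\ell\}.$$

On $10B^i$ the function $\min\{\rho,\ell\}$ is comparable to $r_i$. Hence

$$\sum_im_i\le C\big(\mathcal E(R)+\ell^{-2}D\big),\qquad \sum_{i\in\mathcal A}m_i\le C\big(\mathcal E(R)-\mathcal E(r)+\ell^{-2}D\big). \tag{3.1}$$

Fix a small $\epsilon(n)>0$. Call $i$ *bad* if $m_i>\epsilon r_i^n$. Otherwise call it *good* if $6B^i$ meets $\Sigma$, and *empty* if it does not. By (M1),

$$\sum_{i\text{ good}}r_i^n\le C,\qquad\quad r_i^n\le Cm_i\ \text{ for bad }i. \tag{3.2}$$

If $i$ is not bad, then $E'$ is $L^1$-close to $E$ in $10B^i$ at scale $r_i$. By (M1), (M2) and (R3) we obtain the following.

- If $i$ is empty, then $W\cap5B^i=\emptyset$.
- If $i$ is good, then in $8B^i$ the set $W$ is the region between $\Sigma$ and the normal graph of a function $u$ with small scale-invariant $C^2$ norm.

The function $u$ does not depend on $i$. Its graph has $g$-mean curvature $O(\tau/r_i)$. So interior estimates give, for good $i$,

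$$\sup_{\Sigma\cap6B^i}\big(r_i^{-2}u^2+|\nabla u|^2\big)\le C\big(r_i^{-n}m_i+\tau^2\big). \tag{3.3}$$

*Step 2: Two competitors.* Let $\mathcal G$ be a finite set of good indices in $\mathcal A$, and put $\chi=\sum_{i\in\mathcal G}\varphi_i$. Let $E_1$ be obtained from $E$ by replacing $\Sigma$ with the graph of $\chi u$. Then $E_1\triangle E\subset W$ and $E_1\triangle E\Subset B_R\setminus \bar B_r$.

Let $\eta:B_4\to[0,1]$ equal $1$ on $B_{r+4\ell}$, vanish outside $B_{r+6\ell}$, and satisfy $|\nabla\eta|\le C/\ell$. Define

$$f=\eta\mathbf 1_{E'}+(1-\eta)\mathbf 1_{E_1},\qquad f'=\eta\mathbf 1_{E_1}+(1-\eta)\mathbf 1_{E'},\qquad I=\int_{E_1\triangle E'}|\nabla\eta| .$$

Apply (1.1) to the superlevel sets of $f$, and the minimality of $E'$ to those of $f'$. The coarea formula and the product rule give

$$c\,\mathcal E(r)\le P_g(E_1)-P_g(E)+\int\eta\,d\mu_g(E')-\int\eta\,d\mu_g(E_1)+CI,$$

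$$0\le\int\eta\,d\mu_{g'}(E_1)-\int\eta\,d\mu_{g'}(E')+CI .$$

Write the ratio of the area elements of $g'$ and $g$ as $1+\Theta$. Here $\Theta$ is a function of the point and the tangent plane, and $\|\Theta\|_{C^1}\le C\tau$. Adding the two inequalities gives

$$c\,\mathcal E(r)\le\big(P_g(E_1)-P_g(E)\big)+CI+J,\qquad J=\int_{\partial E_1}\eta\Theta-\int_{\Sigma'}\eta\Theta . \tag{3.4}$$

*Step 3: The three errors.* The hypersurface $\Sigma$ is minimal, and $\chi u$ has compact support in $\operatorname{reg}\Sigma$. So (3.2) and (3.3) give

$$P_g(E_1)-P_g(E)\le C\int_\Sigma|\nabla(\chi u)|^2+(1+\rho^{-2})\chi^2u^2\le C\sum_{i\in\mathcal A}m_i+C\tau^2 .$$

Next, take a nonsingular point $z\in E_1\triangle E'$ with $\nabla\eta(z)\neq0$. Either $z$ lies in a bad ball, or it lies on a short normal segment over a point of $\Sigma$ where $\chi<1$. In both cases $z\in3B^i$ for some $i\in\mathcal A$ that is bad, or is good and not in $\mathcal G$. Since $r_i\le\ell$, (3.2) gives

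$$I\le C\sum_{i\in\mathcal A}m_i+C\sum_{i\in\mathcal A\setminus\mathcal G\text{ good}}r_i^n .$$

The last sum tends to zero as $\mathcal G$ exhausts the good indices in $\mathcal A$.

Finally, decompose $J$ using the $\varphi_i$. The singular set does not contribute, since it is $\mathcal H^n$-null.

- An empty index contributes nothing.
- A bad index contributes at most $C\tau r_i^n\le C\tau m_i$.
- For a good index, both hypersurfaces are graphs controlled by (3.3). The contribution is at most $C\tau(r_i^{n/2}m_i^{1/2}+\tau r_i^n)$.

Hence $J\le(\theta+C\tau)\sum_im_i+C_\theta\tau^2$ for every $\theta>0$. By (3.1), we can choose $\theta$ and $\tau_0$ so that

$$J\le\tfrac c2\,\mathcal E(R)+C\ell^{-2}D+C\tau^2 .$$

*Step 4: Hole filling.* Substituting these estimates in (3.4) and using (3.1), we get

$$c\,\mathcal E(r)\le C_1\big(\mathcal E(R)-\mathcal E(r)\big)+\tfrac c2\,\mathcal E(R)+C\ell^{-2}D+C\tau^2 .$$

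Therefore

$$\mathcal E(r)\le\frac{C_1+c/2}{C_1+c}\,\mathcal E(R)+\frac{CD}{(R-r)^2}+C\tau^2$$

for all $s\le r<R\le s'$. The first coefficient is less than $1$, and $\mathcal E(s')<\infty$. The standard iteration lemma [G, Lemma 6.1] completes the proof. ∎

### 3.2. Linearization

**Lemma 3.3.** *Let $(g_j,E_j,g_j',E_j')$ be $c$-pairs with $g_j,g_j'\to g$ in $C^4$ and $E_j,E'_j\to E$ in $L^1_{\rm loc}$. Suppose $t_j\downarrow0$ and*

$$\int_{W_j\cap B_1}d_j\le Ct_j^2,\qquad \frac{g_j'-g_j}{t_j}\to2\psi g\ \text{ in }C^2 .$$

*Write $\Sigma_j,\Sigma_j'$ as graphs of $w_j,w_j'$ over compact subsets of $\operatorname{reg}\Sigma$. Along a subsequence, $(w_j'-w_j)/t_j\to u$ in $C^2_{\rm loc}(B_1\cap\operatorname{reg}\Sigma)$, where:*

(a) $Lu=n\nabla^\perp\psi$;

(b) $u/\rho\in L^2(\Sigma\cap B_s)$ *for every* $s<1$;

(c) *the measures $t_j^{-2}d_j\mathbf 1_{W_j}\,dy$ converge weakly in $B_1$ to $\frac12u^2\,\mathcal H^n\llcorner\Sigma$.*

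*Proof.* Away from $\operatorname{sing}\Sigma$, the set $W_j$ is the region between the two graphs. So the quotients $(w_j'-w_j)/t_j$ are locally bounded in $L^2$. Subtract the two minimal surface equations and apply Schauder estimates. This gives the convergence and (a), and it gives (c) away from $\operatorname{sing}\Sigma$.

Proposition 3.2 bounds $t_j^{-2}\int_{W_j\cap B_s}d_j\rho_j^{-2}$ uniformly. Together with (R2) and Fatou's lemma, this gives (b).

By (R2), for large $j$ we have $\rho_j\le2\sigma$ on the $\sigma$-neighborhood of $\operatorname{sing}\Sigma$ in $B_s$. The measures in (c) therefore give that neighborhood mass at most $C\sigma^2$. This proves (c). ∎

### 3.3. Persistence of growth

For a $c$-pair, define the scale-invariant distance

$$a(s)^2=s^{-n-2}\int_{W\cap B_s}d .$$

If $0\in\Sigma$, then $a(s)\le C(n)$. For a cone $\mathcal C$, let $[\mathcal C]$ be the compact family of sets bounded by congruent copies of $\mathcal C$ with vertex at the origin.

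The next lemma is a three-annulus lemma in the style of [Si85]. It does not assume that $E$ and $E'$ are close to each other.

**Lemma 3.4.** *Let $\mathcal C$ be uniformly stable, let $\gamma<1$ not be one of its degrees, and let $c>0$. There is $\delta=\delta(\mathcal C,\gamma,c)>0$ with the following property. Suppose that a $c$-pair satisfies:*

(a) *$g$ and $g'$ are within $\delta$ of the Euclidean metric in $C^4(B_4)$;*

(b) *$E$ and $E'$ are each within $\delta$ of $[\mathcal C]$ in $L^1(B_4)$;*

(c) *$\tau\le\delta\,a(1)$ and $a(\frac12)\ge2^{1-\gamma}a(1)>0$.*

*Then $a(\frac14)\ge2^{1-\gamma}a(\frac12)$.*

*Proof.* Take counterexamples with $\delta_j\to0$. Along a subsequence, $E_j\to E$ and $E_j'\to E'$, where $E,E'\in[\mathcal C]$.

Suppose $E\ne E'$. By homogeneity, $a_j(1)$ and $a_j(\frac12)$ have the same positive limit. This contradicts (c), since $\gamma<1$.

So $E=E'$, and $t_j=a_j(1)\to0$. Lemma 3.3, with $\psi=0$, produces a Jacobi field $u$ as in Lemma 2.2(a) such that

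$$a_u(1)\le1,\qquad a_u(\tfrac12)\ge2^{1-\gamma},\qquad a_u(\tfrac14)\le2^{1-\gamma}a_u(\tfrac12).$$

Put $\Phi(s)=s^{2(1-\gamma)}a_u(s)^2$. These inequalities show that $u\neq0$ and $\Phi(1)+\Phi(\frac14)\le2\Phi(\frac12)$.

By (2.3), $\Phi$ is a nontrivial nonnegative combination of the powers $s^{2(\gamma_j-\gamma)}$. None of these exponents vanishes, so $\Phi$ is strictly convex in $\log s$. This is a contradiction. ∎

## 4. Theorem 1.2: Generic smoothness

### 4.1. A countable decomposition

For rational $\gamma<1$, let $\mathscr C_\gamma$ be the set of uniformly stable cones for which $\gamma_{n+2}<\gamma$ and $\gamma$ is not a degree. By Lemma 2.2(b), every uniformly stable cone belongs to some $\mathscr C_\gamma$.

Fix $\gamma$ and $M\in\mathbb N$. Measure the distance between families $[\mathcal C]$ in $L^1(B_5)$. By separability, countably many balls centered at cones $\mathcal C\in\mathscr C_\gamma$, of radii $\frac14\delta(\mathcal C,\gamma,1/M)$, cover $\mathscr C_\gamma$.

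Take one of these centers $\mathcal C$, put $\delta=\delta(\mathcal C,\gamma,1/M)$, and let $K\in\mathbb N$. Let $\mathscr X=\mathscr X(\gamma,M,\mathcal C,K)$ be the set of triples $(g,\Sigma,x)$ with the following properties.

1. In every ball of radius $1/M$ centered on $\Sigma$, we have $\Sigma=\partial E$ for a $(1/M)$-strict set $E$.
2. The point $x$ is singular, and some tangent cone at $x$ belongs to $\mathscr C_\gamma$.
3. For all $s\le1/K$, the set $s^{-1}\exp_x^{-1}(E)$ is within $\delta/2$ of $[\mathcal C]$ in $L^1(B_5)$.

Suppose $\Sigma$ is locally strictly minimizing and all its tangent cones at a singular point $x$ are congruent. Then $(g,\Sigma,x)$ belongs to one of these countably many classes.

Give $\mathscr X$ the separable topology of $C^5$ convergence of $g$, Hausdorff convergence of $\Sigma$, and convergence of $x$. By property 1 and (M2), convergence in $\mathscr X$ implies local $L^1$ convergence of suitably chosen sides $E$. It also implies graphical convergence on the regular part.

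### 4.2. Transversality

Fix $(g_0,\Sigma_0,x_0)\in\mathscr X$. Use $g_0$-normal coordinates at $x_0$, and let $\phi_1,\dots,\phi_m$ be as in Lemma 2.1 for $\Sigma_0$. For a nearby triple, write $\Sigma$ as the graph of $w$ over the supports of the $\phi_i$. Define

$$\xi(g,\Sigma,x)=\left(x,\ \int_{\Sigma_0}\langle w,\phi_1\rangle,\ \dots,\ \int_{\Sigma_0}\langle w,\phi_m\rangle\right)\in\mathbb R^{n+1+m}.$$

**Proposition 4.1.** *There are a subspace $\mathcal L\subset C^\infty(N)$ of dimension $n+2+m$, a neighborhood $\mathscr N\subset\mathscr X$ of $(g_0,\Sigma_0,x_0)$, and constants $\epsilon,C>0$ such that*

$$|\psi|\le C\big(\|g'-e^{2\psi}g\|_{C^5}+|\xi'-\xi|\big) \tag{4.1}$$

*for all $(g,\Sigma,x),(g',\Sigma',x')\in\mathscr N$ and all $\psi\in\mathcal L$ with $|\psi|\le\epsilon$. Here $|\psi|$ is a fixed norm on $\mathcal L$.*

*Proof.* *Step 1: Exciting the growing modes.* Let $\mathcal C_0\in\mathscr C_\gamma$ be a tangent cone at $x_0$, obtained along scales $r_k\to0$. Let $v_1,\dots,v_{n+2}$ be its first homogeneous Jacobi fields. Since $\gamma_{n+2}(\mathcal C_0)<\gamma$, formula (2.3) shows that every nontrivial combination $v$ of them satisfies

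$$a_v(\tfrac12)>2^{1-\gamma}a_v(1)>0 . \tag{4.2}$$

This property of a finite family is preserved by small perturbations in $L^2(B_1)$.

Let $\zeta$ be a cutoff function equal to $1$ on $B_6$ and supported in $B_7$. For $1\le p\le n+2$, approximate $-L(\zeta v_p)$ in $L^2$ by a function

$$f_p\in C_c^\infty\big((B_8\setminus\bar B_5)\cap\operatorname{reg}\mathcal C_0\big).$$

Let $\tilde v_p\in\mathcal H(\mathcal C_0)$ solve $-L\tilde v_p=f_p$. By coercivity, $\tilde v_p$ is close to $\zeta v_p$ in $\mathcal H$. So (4.2) holds for nontrivial combinations of the $\tilde v_p$ if the approximation is good enough.

Transplant $f_p$ to $r_k^{-1}\Sigma_0$ using graphical convergence, and solve the problem of Lemma 2.1 with this right-hand side. The estimate in that lemma is scale invariant, so the solutions are bounded in $\mathcal H$. The supports of the $\phi_i$ escape to infinity after rescaling.

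By (R2), any subsequential limit belongs to $\mathcal H(\mathcal C_0)$. It solves $-Lv=f_p$, so it equals $\tilde v_p$. The $\mathcal H$ bound also prevents $L^2$ mass from concentrating at $\operatorname{sing}\mathcal C_0$.

Fix $r=r_k$ with $k$ large, and undo the rescaling. We obtain sections $h_1,\dots,h_{n+2}\in C_c^\infty(\operatorname{reg}\Sigma_0\setminus\bar B_{5r})$. Their solutions $u_1,\dots,u_{n+2}$ from Lemma 2.1 satisfy

$$a_u(r/2)>2^{1-\gamma}a_u(r)>0 \tag{4.3}$$

for every nontrivial combination $u$. Here $a_u$ is defined as in (2.3), with $\Sigma_0$ in place of the cone. We take $r$ small in terms of $M,K,\delta$ and $g_0$, and so that $\bar B_{5r}$ misses the supports of the $\phi_i$.

*Step 2: The space $\mathcal L$.* Each of the sections $h_p,\phi_i$ has compact support in $\operatorname{reg}\Sigma_0$. So each equals $-n\nabla^\perp\psi$ for some $\psi\in C^\infty(N)$ that vanishes on $B_{5r}$. Let $\mathcal L$ be the span of these $n+2+m$ functions.

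Suppose $u\in\mathcal H(\Sigma_0)$ solves

$$Lu=n\nabla^\perp\psi,\qquad \int\langle u,\phi_i\rangle=0\quad(1\le i\le m), \tag{4.4}$$

where $-n\nabla^\perp\psi=\sum c_ph_p+\sum b_i\phi_i$. By uniqueness in Lemma 2.1, $u=\sum c_pu_p$, and $c=0$ forces $b=0$. Applying this to $\psi=0$, $u=0$, and using (4.3), we find $\dim\mathcal L=n+2+m$. It also follows that (4.3) holds for every solution of (4.4) with $\psi\in\mathcal L\setminus\{0\}$.

*Step 3: A limiting Jacobi field.* Suppose the proposition fails. Then there are triples $(g_j,\Sigma_j,x_j)$ and $(g_j',\Sigma_j',x_j')$ converging to $(g_0,\Sigma_0,x_0)$, and functions $\psi_j\in\mathcal L$, such that $0<t_j:=|\psi_j|\to0$ and

$$\|g_j'-e^{2\psi_j}g_j\|_{C^5}+|\xi_j'-\xi_j|=o(t_j). \tag{4.5}$$

We may assume $\psi_j/t_j\to\psi\in\mathcal L\setminus\{0\}$.

Cover $\Sigma_0$ by finitely many small coordinate balls. In each, choose the sides $E_j,E_j'$ to have the same limit. The sets $E_j\triangle E_j'$ then patch together to a set $W_j$, which lies in a shrinking neighborhood of $\Sigma_0$. Put

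$$s_j=t_j+\Big(\int_{W_j}d_j\Big)^{1/2},$$

and assume $t_j/s_j\to\theta\in[0,1]$.

Apply Lemma 3.3 in each ball, with normalization $s_j$. By (4.5), we obtain $u\in\mathcal H(\Sigma_0)$ that solves (4.4) with $\theta\psi$ in place of $\psi$, and

$$\tfrac12\int_{\Sigma_0} u^2=(1-\theta)^2 .$$

If $\theta=0$, then Lemma 2.1 gives $u=0$, which is impossible. Hence $\int_{W_j}d_j\le Ct_j^2$. Normalizing by $t_j$ instead, we obtain a solution $u$ of (4.4). By Step 2 it satisfies (4.3).

*Step 4: Aligning the singular points.* In our coordinates, translate $(g_j',E_j')$ by $z_j=x_j-x_j'$. By (4.5), $z_j=o(t_j)$.

If $y\in E_j\triangle(E_j'+z_j)$, then either $d_j(y)\le C|z_j|$, or $y-z_j\in W_j$ and $d_j(y)\le2d_j(y-z_j)$. By (M1), points of the first kind contribute at most $C|z_j|^2$ to the integral of $d_j$. So this integral is still $O(t_j^2)$ for the translated pair. Lemma 3.3 applies to that pair and yields the same limit $u$.

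Let $a_j(s)$ be the distance of Section 3.3 for the translated pair, centered at $x_j$. Small coordinate spheres meet the minimal hypersurface $\Sigma_0$ in null sets. Hence $a_j(s)/t_j\to a_u(s)$ for $s=r$ and $s=r/2$. By (4.3), for large $j$,

$$a_j(r/2)\ge2^{1-\gamma}a_j(r),\qquad a_j(r)\ge c't_j,$$

with $c'>0$ independent of $j$.

The functions $\psi_j$ vanish on $B_{5r}$. So on $B_{4r}(x_j)$ the two metrics of the translated pair differ by $o(t_j)$ in $C^2$. Thus hypothesis (c) of Lemma 3.4 holds at scale $r$.

Hypotheses (a) and (b) hold at every scale $s\le r$ once $j$ is large. For (b), use property 3 at both $x_j$ and $x_j'$. On these balls our recentered coordinates differ from normal coordinates by maps that are $C^1$-close to orthogonal ones.

Now apply Lemma 3.4 at the scales $r,r/2,r/4,\dots$. At each step $a_j$ increases and the rescaled difference of the metrics does not, so (c) persists. We obtain

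$$a_j(2^{-k}r)\ge2^{k(1-\gamma)}a_j(r)\qquad\text{for all }k\in\mathbb N .$$

For fixed large $j$ the right side tends to infinity with $k$, while the left side is at most $C(n)$. This contradiction proves (4.1). ∎

### 4.3. Conclusion

*Proof of Theorem 1.2.* By separability, each class $\mathscr X$ is covered by countably many neighborhoods $\mathscr N$ from Proposition 4.1. We may assume that $\xi$ is bounded on each. Let $\mathscr B$ be the $C^5$ closure, among smooth metrics, of the set of metrics occurring in one such $\mathscr N$. It suffices to show that $\mathscr B$ has empty interior in every conformal class.

Fix any smooth metric $g$, and put

$$Z=\{\psi\in\mathcal L:\ |\psi|\le\epsilon/2,\ e^{2\psi}g\in\mathscr B\}.$$

For each $\psi\in Z$, choose triples in $\mathscr N$ whose metrics converge to $e^{2\psi}g$. Pass to a subsequence along which their values of $\xi$ converge, and call the limit $\xi(\psi)$. Applying (4.1) to $\psi'-\psi$ and taking limits gives

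$$|\psi'-\psi|\le C\,|\xi(\psi')-\xi(\psi)|\qquad\text{for all }\psi,\psi'\in Z .$$

Thus $Z$ is a Lipschitz image of a subset of $\mathbb R^{n+1+m}$. Since $\dim\mathcal L=n+2+m$, the set $Z$ has measure zero in $\mathcal L$. So there are arbitrarily small $\psi\in\mathcal L$ with $e^{2\psi}g\notin\mathscr B$.

The complement of the countably many sets $\mathscr B$ is the required set of metrics. ∎

Corollary 1.3 follows because (1.1) holds near regular points. Corollary 1.4 follows from Lemma A.1.

## Appendix A. Regular points and Simons edges

We use sub-calibrations, as in [DP, DM]. Suppose $|X|\le1$, that $X$ is the outer unit normal along $\partial E$, and that $\operatorname{div}X$ is negative in $E$ and positive outside $\bar E$. The divergence theorem gives

$$P(F)-P(E)\ge\int_{E\triangle F}|\operatorname{div}X| . \tag{A.1}$$

Near a regular point, choose $\varphi>0$ with $L\varphi<0$ on a small disc. The graphs of $t\varphi$ foliate a neighborhood of the point and have mean curvature $-tL\varphi+O(t^2)$. Their unit normal field satisfies $|\operatorname{div}X|\ge c\,d$ with the required signs. This proves (1.1) in a small ball.

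Now write points of $\mathbb R^{n+1}$ as $(p,q,y)\in\mathbb R^4\times\mathbb R^4\times\mathbb R^{n-7}$, with $|p|=r\cos\vartheta$ and $|q|=r\sin\vartheta$. A point $x$ of a minimal hypersurface $\Sigma$ is a *Simons edge point* if there is a bi-Lipschitz chart centered at $x$, smooth where $r>0$, in which $\Sigma=\{|p|=|q|\}$ and

$$\sum_{j=0}^2r^j\,|D^j(g-g_{\rm euc})|\to0\quad\text{on approach to }x .$$

**Lemma A.1.** *At a Simons edge point, $\Sigma$ is strictly minimizing and all its tangent cones are congruent.*

*Proof.* Blow-ups of the chart converge to isometries, which proves the second assertion.

For the first, let $f=r^{7/2}\cos2\vartheta$, which is smooth with nonzero gradient where $r>0$. Let $E=\{f<0\}$ and $X_g=\nabla_gf/|\nabla_gf|_g$. The Euclidean volume element is proportional to $r^7\sin^32\vartheta\,dr\,d\vartheta$. So in the Euclidean metric

$$\operatorname{div}X=\frac{\cos2\vartheta}{r}\cdot\frac{\frac{833}{8}\cos^22\vartheta+\sin^22\vartheta}{\big(\frac{49}{4}\cos^22\vartheta+4\sin^22\vartheta\big)^{3/2}} .$$

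The function $e=\operatorname{div}_gX_g-\operatorname{div}X$ vanishes on $\Sigma$, because $\Sigma$ is minimal for both metrics. It also satisfies $r^2|De|=o(1)$ near $x$. Integrating in $\vartheta$ gives $|e|\le o(1)\,|\cos2\vartheta|/r$.

Hence, near $x$, the function $\operatorname{div}_gX_g$ has the sign of $f$, and

$$|\operatorname{div}_gX_g|\ge c\,\frac{|\cos2\vartheta|}{r}\ge c'\,\frac d{\rho^2}.$$

Here we used $d\le Cr|\cos2\vartheta|$ and $\rho\ge r/C$. The field $X_g$ is bounded and $\{r=0\}$ has codimension $8$, so (A.1) applies. This proves (1.1). ∎

## References

[BG] E. Bombieri and E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972), 24–46.

[CLW] A. Carlotto, Y. Li and Z. Wang, *Non-persistence of strongly isolated singularities, and geometric applications*, arXiv:2411.02677.

[CMS1] O. Chodosh, C. Mantoulidis and F. Schulze, *Generic regularity for minimizing hypersurfaces in dimensions 9 and 10*, arXiv:2302.02253.

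[CMS2] O. Chodosh, C. Mantoulidis and F. Schulze, *Improved generic regularity of codimension-1 minimizing integral currents*, arXiv:2306.13191.

[CMSW] O. Chodosh, C. Mantoulidis, F. Schulze and Z. Wang, *Generic regularity for minimizing hypersurfaces in dimension 11*, arXiv:2506.12852.

[DM] G. De Philippis and F. Maggi, *Sharp stability inequalities for the Plateau problem*, J. Differential Geom. 96 (2014), 399–456.

[DP] G. De Philippis and E. Paolini, *A short proof of the minimality of Simons cone*, Rend. Semin. Mat. Univ. Padova 121 (2009), 233–241.

[ES] N. Edelen and G. Székelyhidi, *A Liouville-type theorem for cylindrical cones*, Comm. Pure Appl. Math. 77 (2024), 3557–3580.

[G] E. Giusti, *Direct methods in the calculus of variations*, World Scientific, 2003.

[HS] R. Hardt and L. Simon, *Area minimizing hypersurfaces with isolated singularities*, J. Reine Angew. Math. 362 (1985), 102–129.

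[LW] Y. Li and Z. Wang, *Minimal hypersurfaces for generic metrics in dimension 8*, Invent. Math. 240 (2025), 1193–1303.

[Ma] F. Maggi, *Sets of finite perimeter and geometric variational problems*, Cambridge University Press, 2012.

[N] G. Niu, *Strict stability and strict minimality of regular area-minimizing hypercones: a quantitative characterization*, arXiv:2608.27398.

[P] O. Perdomo, *Low index minimal hypersurfaces of spheres*, Asian J. Math. 5 (2001), 741–749.

[Si83] L. Simon, *Lectures on geometric measure theory*, Australian National University, 1983.

[Si85] L. Simon, *Isolated singularities of extrema of geometric variational problems*, in Harmonic mappings and minimal immersions, Lecture Notes in Math. 1161, Springer, 1985.

[Si87] L. Simon, *A strict maximum principle for area minimizing hypersurfaces*, J. Differential Geom. 26 (1987), 327–335.

[Si93] L. Simon, *Cylindrical tangent cones and the singular set of minimal submanifolds*, J. Differential Geom. 38 (1993), 585–652.

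[Sm] N. Smale, *Generic regularity of homologically area minimizing hypersurfaces in eight-dimensional manifolds*, Comm. Anal. Geom. 1 (1993), 217–228.

[W] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.

[Y] S.-T. Yau (ed.), *Seminar on Differential Geometry*, Ann. of Math. Stud. 102, Princeton University Press, 1982.
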